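\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Ger}{\mathcal{G}er}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\Hy}{\mathcal{H}ycom}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hoch}{Hoch}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
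\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Graph complexes and the deformation theory of the hypercommutative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hypercommutative algebras are governed by the homology of the moduli spaces of stable curves of genus zero. We relate the derivation complex of the minimal resolution of this operad to the Kontsevich graph complex. As a result we determine its group of homotopy automorphisms over a field of characteristic zero: up to a rescaling, it is the Grothendieck--Teichm\"uller group. The same holds for the gravity operad.
\end{abstract}

\maketitle

\section{Introduction and outline}

\subsection{Introduction}
A hypercommutative algebra is a graded vector space with a symmetric operation $m_n$ of degree $4-2n$ for every $n\geq2$, subject to the WDVV equations. This is the structure carried by quantum cohomology and by formal Frobenius manifolds \cite{KM}. E.~Getzler identified the corresponding operad $\Hy$ with the homology of the Deligne--Mumford spaces $\Mb_{0,n+1}$, and proved that it is Koszul dual to the gravity operad \cite{G2}. The operad of chains on these spaces is formal \cite{GNPR}, so $\Hy$ also describes the genus zero theory at chain level. Our purpose is to find all symmetries of $\Hy$ up to homotopy.\\

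A Batalin--Vilkovisky algebra is a Gerstenhaber algebra whose bracket is generated by a square-zero operator $\Delta$. The operads $\Ger$ and $\BV$ of these two structures are the homologies of the little disks and the framed little disks operads. Making $\Delta$ homotopically trivial turns $\BV$ into $\Hy$. This was proved in different forms by G.~Drummond-Cole and B.~Vallette \cite{DV}, by A.~Khoroshkin, N.~Markarian and S.~Shadrin \cite{KMS}, and for topological operads by Drummond-Cole \cite{DC}.\\

The symmetries of the disk operads are controlled by Drinfeld's Grothendieck--Teichm\"uller group $GRT=\K^\times\ltimes GRT_1$ \cite{Dr}, whose Lie algebra is $\grt=\K\ltimes\grt_1$. D.~Tamarkin showed that $\grt_1$ acts faithfully up to homotopy on $\Ger$ \cite{T}. T.~Willwacher computed all homotopy derivations of $\Ger$ in terms of the Kontsevich graph complex $\GC_2$, and proved that $H^0(\GC_2)=\grt_1$ \cite{W}. The homotopy automorphisms of the rational and of the profinite little disks operad were determined by B.~Fresse \cite{Fre} and G.~Horel \cite{Ho}. P.~Boavida de Brito, Horel and M.~Robertson treated the framed operad, and deduced that the profinite Grothendieck--Teichm\"uller group acts non-trivially on the completed operad $\Mb_{0,\bullet+1}$ \cite{BHR}. There are also actions of $GRT_1$ on solutions of the quantum master equation \cite{MW1} and on quantum homotopy cohomological field theories \cite{DSVV}.

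These results leave two questions about $\Hy$: is the action of $GRT_1$ faithful, and are there other symmetries? To our knowledge neither has been answered. The arguments for disks do not apply directly, since the spaces $\Mb_{0,n+1}$ are simply connected and the passage from $\BV$ to $\Hy$ kills every homology class of non-zero degree. In this paper we answer both questions. Let $\Hy_\infty$ be the minimal resolution of $\Hy$.

\begin{theorem}[Main Theorem I]\label{main1}
There is an isomorphism of Lie algebras
\[
H^0(\Der(\Hy_\infty))\cong\K\oplus\grt,
\]
where $\K$ is spanned by the central rescaling class $m_n\mapsto(n-1)m_n$. The complex $\Der(\Hy_\infty)$ has no cohomology in negative degrees, and its first cohomology embeds into $H^1(\GC_2)$.
\end{theorem}

\begin{theorem}[Main Theorem II]\label{main2}
The automorphism group of $\Hy$ in the homotopy category of dg operads is $\K^\times\times GRT$. The automorphisms which induce the identity on cohomology form the subgroup $GRT_1$.
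\end{theorem}

\begin{corollary}\label{cor}
The homotopy classes of formality isomorphisms between $C_\bullet(\Mb_{0,\bullet+1};\K)$ and $\Hy$ which induce the identity on homology form a $GRT_1$-torsor. The homotopy automorphism group of the gravity operad is $\K^\times\times GRT$.
\end{corollary}

Both theorems come from a description that is valid in all degrees. Let $u$ be a variable of degree $2$, and put
\begin{equation}\label{eq:V}
V:=\K\ \oplus\ H(\GC_2)\ \oplus\ \prod_{j\geq1}\K[1-4j].
\end{equation}

\begin{theorem}[Main Theorem III]\label{main3}
There is an isomorphism
\[
H(\Der(\Hy_\infty))\cong\K[[u]]\oplus H(\sD(\BV)),
\]
where $\sD(\BV)$ is the extended derivation complex of $\BV$ defined in \S\ref{sec:der}. There is a convergent spectral sequence
\[
E_1=\Sym^{+}\big(V[-3]\big)[3]\,[[u]]\ \Longrightarrow\ H(\sD(\BV)).
\]
\end{theorem}

The method is adapted from O.~Frost's work on quasi- and pseudo-Lie bialgebras \cite{Fro}, which builds on \cite{MW2}. There an element of a derivation complex is cut into a core and special trees attached to it. After a filtration the differential acts only on the trees, and their cohomology reduces to a few decorations of the core. One finds in this way that the extra generators of the larger properads do not change the cohomology of the unwheeled derivation complex.

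We apply this idea to the model of $\Hy$ from \cite{KMS}, which extends $\BV$ by infinitely many unary generators. The core is the $\BV$-operation at the root, and the special trees are the subtrees hanging from the new generators. The inputs of different trees are now tied together by Lie words, so the associated graded complex is not a tensor product over the trees as it is in \cite{Fro}. We get around this by straightening the Lie words and inserting a unit into a single tree. A second reduction removes the operators $\Delta$ from the core, and what remains was computed in \cite{W}.

All our results concern dg operads. We make no claim about automorphisms which also preserve the coalgebra structure on chains, and we do not determine the differentials of the spectral sequence in general.

\subsection{Outline}
Section two contains the operads, their resolutions and their derivation complexes. Section three recalls the graph complex and Willwacher's theorems, and describes the derivation complexes in terms of Lie words. In section four we remove the special trees and then the operators $\Delta$. In section five we put these reductions together and prove the main theorems.

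\subsection{Notation}
The field $\K$ has characteristic zero. Differentials have degree $+1$, homology is placed in non-positive degrees, and $V[k]^i=V^{i+k}$. Operads are symmetric and have no operations of arity zero unless we say so. By a \emph{bimodule} $M$ over an operad we mean an infinitesimal bimodule: an element of $M$ can be composed with an operation on either side. We write $\Com$ for the commutative operad, $\Sym$ for the completed graded symmetric algebra and $\Sym^+$ for its augmentation ideal.

\section{Hypercommutative algebras and deformation complexes of operads}

\subsection{Gerstenhaber, Batalin--Vilkovisky and hypercommutative algebras}
\begin{definition}
The operad $\Ger$ is generated by a commutative associative product $\mu$ of degree $0$ and a Lie bracket $\beta$ of degree $-1$ which is a derivation of $\mu$. The operad $\BV$ has one more generator $\Delta$, of arity one and degree $-1$, with
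\[
\Delta^2=0,\qquad \Delta\circ\mu-\mu\circ_1\Delta-\mu\circ_2\Delta=\beta .
\]
We give $\mu$ \emph{weight} $0$, and $\beta$ and $\Delta$ weight $1$.
\end{definition}

The operator $\Delta$ is a derivation of $\beta$. Moving all copies of $\Delta$ to the inputs gives an isomorphism \cite{G1}
\begin{equation}\label{eq:BV}
\BV(n)\cong\Ger(n)\otimes(\K\oplus\K\Delta)^{\otimes n}.
\end{equation}
The rules $\mu(1,a)=a$, $\beta(1,a)=0$ and $\Delta(1)=0$ are compatible with the relations. Hence a unit can be substituted for any argument of an element of $\BV(n)$, $n\geq2$.

\begin{definition}
The operad $\Hy$ has components $\Hy(1)=\K$ and $\Hy(n)=H_\bullet(\Mb_{0,n+1};\K)$. It is generated by the fundamental classes $m_n$, to which we give weight $n-2$. For $S\subset\{1,\dots,n\}$ with $2\leq|S|\leq n-1$, the boundary divisor $D_S$ is a composition of $m_{n+1-|S|}$ and $m_{|S|}$. The relations are
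\begin{equation}\label{eq:keel}
\sum_{a,b\in S,\ c\notin S}[D_S]=\sum_{b,c\in S,\ a\notin S}[D_S]
\end{equation}
for distinct $a,b,c$. The minimal resolution $\Hy_\infty$ is the cobar construction of the Koszul dual cooperad \cite{G2}.
\end{definition}

\begin{lemma}\label{lem:torus}
The automorphisms of the graded operad $\Hy$ are the maps $m_n\mapsto s^{n-1}t^{n-2}m_n$ with $s,t\in\K^\times$.
\end{lemma}
\begin{proof}
These maps preserve \eqref{eq:keel}. Conversely, an automorphism sends $m_n$ to a multiple $\lambda_nm_n$ for degree reasons. Let $n\geq4$ and choose $a'\notin\{a,b,c\}$. Take a one-dimensional boundary stratum whose four-valent vertex separates the marked points into $\{a,a'\}$, $\{b\}$, $\{c\}$ and the rest. It has intersection number $1$ with $D_{\{a,a',b\}}$ and with $D_{\{b,c\}}$, and $0$ with the other divisors in \eqref{eq:keel}. Pairing it with the image of \eqref{eq:keel} gives $\lambda_3\lambda_{n-2}=\lambda_2\lambda_{n-1}$. So the $\lambda_n$ form a geometric progression.
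\end{proof}

\subsection{Operad extensions}
\begin{definition}
Let $\cB$ be the operad obtained from $\BV$ by freely adjoining unary generators $\Phi_k$, $k\geq1$, of degree $-2k$ and weight $k$. Its differential vanishes on $\BV$ and is given by
\[
d\Phi_k=\Phi_{k-1}\Delta,\qquad \Phi_0:=\mathrm{id}.
\]
\end{definition}

This is the operad $\BV/\Delta$ of \cite{KMS}, with the coefficients of the series $\Phi(z)=\exp(\sum\phi_kz^k)$ used as generators.

\begin{theorem}[\cite{KMS}]\label{thm:KMS}
There is a quasi-isomorphism of dg operads $\Hy\to\cB$.
\end{theorem}

The formula for the image of $m_n$ involves only $\mu$ and the $\Phi_k$. Hence this map preserves weights.

Let $\sW(n)=\Ger(n)[-2n]$. We view it as the multilinear part of the free Gerstenhaber algebra on \emph{letters} $x_1,\dots,x_n$ of degree $2$. It is spanned by products of Lie words, and it is graded by the number $q$ of words.

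\begin{theorem}[\cite{GTV}]\label{thm:GTV}
The operad $\BV$ has a quasi-free resolution $\BV_\infty\to\BV$ with the following properties.
\begin{enumerate}
\item The generators are dual to the elements $u^aw$, where $w\in\sW(n)$, $a\geq0$ and $(n,a)\neq(1,0)$. The generator dual to an element of degree $e$ has degree $3-e$.
\item The generators with $a=0$ generate the Koszul resolution $\Ger_\infty$ of $\Ger$.
\item The unary generators $\Delta_k$, $k\geq1$, satisfy $d\Delta_k=-\sum_{i+j=k}\Delta_i\Delta_j$. They are sent to $\Delta$ for $k=1$ and to zero otherwise.
\item The convolution Lie algebra of $\BV_\infty$ is obtained from that of $\Ger_\infty$ by taking power series in $u$ and adding a differential divisible by $u$.
\end{enumerate}
\end{theorem}

The generator dual to $u^aw$ has weight $a+q-1$ if $w$ is a product of $q$ words. The operad $\BV_\infty$ lives in non-positive degrees, and it is finite-dimensional in each arity and weight.

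\begin{definition}
Let $\cH$ be the quotient of $\BV_\infty$ by the ideal generated by the $\Delta_k$. Let $\cB_\infty$ be obtained from $\BV_\infty$ by freely adjoining the $\Phi_k$, with $d\Phi_k=\sum_{i=1}^k\Phi_{k-i}\Delta_i$.
\end{definition}

\begin{proposition}\label{prop:zigzag}
The morphisms $\cH\leftarrow\cB_\infty\rightarrow\cB$, given by $\Phi_k\mapsto0$ and $\Phi_k\mapsto\Phi_k$, are quasi-isomorphisms of operads under $\BV_\infty$. In particular $\cH$ is a cofibrant resolution of $\Hy$.
\end{proposition}
\begin{proof}
We fix the arity and the weight, so that all filtrations are finite.

For the right map, filter by the sum of the indices of the $\Phi_k$. The associated graded map applies $\BV_\infty\to\BV$ at each vertex of a tree whose edges carry the $\Phi_k$. It is a quasi-isomorphism by the K\"unneth formula.

For the left map, replace the generators $\Delta_k$ by $d\Phi_k$, which equals $\Delta_k$ up to decomposable terms, and filter by the number of generators. The associated graded of $\cB_\infty$ is free on the sum of two complexes. One is the complex of generators of $\cH$. The other is the acyclic complex spanned by the $\Phi_k$ and $d\Phi_k$. The claim follows again from the K\"unneth formula.

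Finally, $\cH$ is quasi-free on generators of arity at least two, and Theorem \ref{thm:KMS} applies.
\end{proof}

The cohomology of the dg Lie algebra of derivations does not depend on the choice of a cofibrant resolution (see \cite[\S8]{Hi}). So we may identify $H(\Der(\Hy_\infty))$ with $H(\Der(\cH))$ as weight graded Lie algebras.

\subsection{Derivation complexes}\label{sec:der}
A derivation of a free operad is determined by its values on the generators. It is convenient to add one more component, which accounts for the inner derivations.

\begin{definition}
For an operad $\cP$ under $\Ger_\infty$, respectively under $\BV_\infty$, let
\[
\sC(\cP):=\prod_{n\geq1}\big(\sW(n)\otimes\cP(n)\big)_{\bS_n}[3],\qquad \sD(\cP):=\sC(\cP)[[u]].
\]
These are the shifted convolution Lie algebras, with differentials twisted by the given morphism to $\cP$. If $\cP$ is weight graded, then $u^aw\otimes p$ has weight $\mathrm{wt}(p)-(a+q-1)$.
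\end{definition}

Apart from the differential of $\cP$, every term of these differentials raises the arity or the power of $u$. Hence $\sC$ and $\sD$ preserve quasi-isomorphisms. By Theorem \ref{thm:GTV} we have short exact sequences of complexes
\begin{gather}
0\to\Der(\Ger_\infty,\cP)\to\sC(\cP)\to\cP(1)[1]\to0,\label{ses1}\\
0\to\Der(\BV_\infty,\cP)\to\sD(\cP)\to\cP(1)[1]\to0,\label{ses2}\\
0\to u\,\sD(\cP)\to\sD(\cP)\to\sC(\cP)\to0.\label{ses3}
\end{gather}
The connecting maps of \eqref{ses1} and \eqref{ses2} send $\mathrm{id}\in\cP(1)$ to the \emph{rescaling class}, which up to sign multiplies a generator of arity $n$ by $n-1$. The derivations of $\cH$ are the elements of $\sD(\cH)$ with no component of arity one. Since $\cH(1)=\K$, we also have
\begin{equation}\label{ses4}
0\to\Der(\cH)\to\sD(\cH)\to\K[[u]][1]\to0.
\end{equation}

\section{Graph complexes}

\subsection{The Kontsevich graph complex}
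The complex $\GC_2$ consists of series of connected graphs with at least trivalent vertices and no tadpoles. The edges are ordered up to sign. A graph with $v$ vertices and $e$ edges has degree $2(v-1)-e$. The differential splits vertices and preserves the loop number $e-v+1$.

If bivalent vertices and tadpoles are allowed, the cohomology gains the polygons $\ell_{4j+1}$, $j\geq0$, with $4j+1$ vertices and degree $4j-1$ \cite[Proposition 3.4]{W}. The last summand of \eqref{eq:V} is spanned by the polygons other than the tadpole $\ell_1$.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{thm:W1}
We have $H^i(\GC_2)=0$ for $i<0$, and $H^0(\GC_2)\cong\grt_1$. The loop number corresponds to the grading of $\grt_1$.
\end{theorem}

\subsection{The complex of words}
Let $\cP$ be an operad under $\Ger$, and put $\sA(\cP):=\K\oplus\sC(\cP)[-3]$. This is the completed free $(\Ger\otimes\cP)$-algebra on one generator $X$ of degree $2$, with a unit adjoined. The operation $\mu\otimes\mu$ makes it a graded commutative algebra.

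For a binary operation $\nu$ of degree $-1$, let $D_\nu$ be the derivation of this free algebra with $D_\nu X=\frac12\nu(X,X)$. Up to sign conventions the differential is $d=d_{\cP}+d_\mu+d_\beta$, where
\[
d_\mu=(\beta\otimes\mu)(X,-)-D_{\beta\otimes\mu},\qquad d_\beta=(\mu\otimes\beta)(X,-)-D_{\mu\otimes\beta}.
\]
Both $d_\mu$ and $d_\beta$ are derivations of the product, and both add one letter. The part $d_\mu$ preserves the number $q$ of words, while $d_\beta$ raises it by one.

The same formulas define a complex $\sC(M)$ for any $\Ger$-bimodule $M$. If $M$ is only a $\Com$-bimodule, then $d_\mu$ is still defined. We write $\sC_q(M)$ for the part with $q$ words, with the differential $d_M+d_\mu$.

\begin{definition}
Let $M$ be a $\Com$-bimodule with zero differential. Put
\[
\Hoch_q(M):=\prod_{n_1,\dots,n_q\geq1}M(n_1+\dots+n_q),
\]
where the arguments of an operation are arranged in $q$ rows of lengths $n_1,\dots,n_q$. The differential is the sum over the rows, with Koszul signs, of the Hochschild coboundary
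\[
(\partial m)(a_0,\dots,a_k)=a_0\,m(a_1,\dots,a_k)+\sum_{i=1}^{k}(-1)^im(\dots,a_{i-1}a_i,\dots)+(-1)^{k+1}m(a_0,\dots,a_{k-1})\,a_k .
\]
\end{definition}

\begin{lemma}\label{lem:summand}
Up to a shift, $\sC_q(M)$ is a direct summand of the complex $\Hoch_q(M)$.
\end{lemma}
\begin{proof}
Order the $q$ words and expand each bracket as a commutator. This turns a Lie word into a sum of rows, and $d_\mu$ into the Hochschild differential. In each row the image consists of the Harrison cochains, that is, it is the image of the first Eulerian idempotent. This idempotent commutes with $\partial$ by an identity between formal sums of surjections of pointed sets \cite[\S4.5, \S6.4]{L}. The identity therefore holds in every $\Com$-bimodule. Forgetting the order of the words amounts to taking coinvariants under $\bS_q$, which is again a direct summand.
\end{proof}

\subsection{Derivations of the Gerstenhaber operad}
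The algebra $\sA(\Ger)$ is free on its subcomplex of connected elements, whose cohomology Willwacher computed. In our notation his results read as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{W}}]\label{thm:W2}
\
\begin{enumerate}
\item As an algebra, $H(\sA(\Ger))\cong\Sym\big((V\oplus\K\ell_1)[-3]\big)$. The summand $\K$ of $V$ has weight $0$, and the weight of a graph class is its loop number.
\item As a Lie algebra, $H^0(\Der(\Ger_\infty))\cong\K\oplus\grt$. The first summand is the rescaling class, and the summand $\K$ of $\grt$ is the derivation given by the weight grading.
\end{enumerate}
\end{theorem}

The rescaling class does not appear in the statement in \cite{W}, because it is exact in the extended complex used there.

\section{Special vertices and marked letters}

\subsection{Convergence of the spectral sequences}
All descending filtrations below are complete. If the associated graded complex has no cohomology in some degree, then neither has the complex itself, since a cocycle can be removed order by order. We use ascending filtrations only where they are finite.

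This dictates the order of the steps in \S\ref{sec:special}. The filtration by special trees is ascending and unbounded on $\sC(\cB)$, even in a fixed degree and weight. It becomes finite once the number of words is fixed as well.

\subsection{Special vertices}\label{sec:special}
The operad $\cB$ is spanned by rooted trees with numbered leaves. Each vertex carries an element of $\BV$, possibly the identity, and each edge between two vertices carries some $\Phi_k$.

\begin{definition}
The root vertex of such a tree is its \emph{core}, and the other vertices are \emph{special}. The \emph{skeleton} $T$ is the rooted tree obtained by deleting the leaves and forgetting the decorations of the vertices. Its edges keep their labels $k$, and $|T|$ denotes the sum of these labels.
\end{definition}

The differential of $\cB$ lowers $|T|$ by one. The left action of $\Ger$ changes only the core. The right action at a leaf changes only the vertex to which that leaf is attached. So $\cB$ has an ascending filtration by $|T|$, consisting of sub-bimodules and starting with $\BV$. Its graded pieces have zero differential and are given by
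\begin{equation}\label{eq:grB}
gr_p\,\cB=\bigoplus_{|T|=p}(M_T)_{\Aut(T)},\qquad M_T(n):=\bigoplus_{f:\{1,\dots,n\}\to V(T)}\ \bigotimes_{v\in V(T)}\BV\big(\mathrm{ch}(v)\sqcup f^{-1}(v)\big).
\end{equation}
Here $V(T)$ is the set of vertices, $\mathrm{ch}(v)$ is the set of children of $v$, and $\BV(\emptyset)=0$.

\begin{lemma}\label{lem:special}
If $T$ has a special vertex, then $\Hoch_q(M_T)$ is acyclic for every $q\geq1$.
\end{lemma}
\begin{proof}
Choose a special vertex $v$ without children. Call an argument \emph{special} if it lies in $f^{-1}(v)$. There is at least one special argument, because $\BV(\emptyset)=0$.

Consider the descending filtration by the number of non-special arguments. The first and last terms of $\partial$ attach a new argument to the core, so they raise the filtration. The same is true when a non-special argument is split. Hence the associated graded differential only splits special arguments.

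A \emph{run} is a maximal sequence of consecutive special arguments in a row. The associated graded differential preserves the number of runs and their positions among the non-special arguments. It is the sum over all runs, with Koszul signs, of
\[
(\partial'm)(a_1,\dots,a_{k+1})=\sum_{i=1}^k(-1)^im(a_1,\dots,a_ia_{i+1},\dots,a_{k+1}),
\]
where only the arguments of the run are displayed.

Let $k$ be the length of the first run, reading the rows in order. Define
\[
(hm)(a_1,\dots,a_{k-1})=m(1,a_1,\dots,a_{k-1})\quad\text{for }k\geq2,\qquad hm=0\quad\text{for }k=1.
\]
The unit is substituted into the operation at $v$, which has at least two inputs when $k\geq2$. On the first run we have
\[
(h\partial'm)(a_1,\dots,a_k)=(\partial'm)(1,a_1,\dots,a_k)=-m(a_1,\dots,a_k)-(\partial'hm)(a_1,\dots,a_k)
\]
for all $k\geq1$. With the Koszul signs, $h$ anticommutes with the differentials of the other runs. So $-h$ contracts the associated graded complex.
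\end{proof}

\begin{proposition}\label{prop:special}
The inclusion $\sD(\BV)\hookrightarrow\sD(\cB)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
We show that the quotient is acyclic. Filtering by powers of $u$, it is enough to treat $\sC(\cB/\BV)$. Filtering by the number of words, it is enough to treat each $\sC_q(\cB/\BV)$. Both filtrations are descending and complete.

The differential $d_\cB+d_\mu$ of $\sC_q(\cB/\BV)$ preserves the weight of the factor $\cB$, and the complex is the product of its parts of fixed weight. In weight $r$ we have $1\leq|T|\leq r$, so the filtration by $|T|$ is finite there. By \eqref{eq:grB} its graded pieces are direct summands of sums of the complexes $\sC_q(M_T)$ with $|T|\geq1$. These are acyclic by Lemmas \ref{lem:summand} and \ref{lem:special}.
\end{proof}

\subsection{Marked letters}
We now compare $\sA(\BV)$ with $\sA(\Ger)$. The result is a variant of Willwacher's computation and may be known to experts.

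\begin{definition}
Let $N$ be a bimodule over the unital commutative operad, so that $N(0)$ is defined and units can be substituted. Put $\sA(N)=\prod_{n\geq0}(\sW(n)\otimes N(n))_{\bS_n}$, with $\sW(0)=\K$ and differential $d_\mu$.

Let $N^\bullet(n)=N(n)\otimes\K^n$ be the space of operations with one \emph{marked} argument. It is again such a bimodule if we treat the mark as a derivation. Thus splitting the marked argument gives the sum of the two possible markings, substituting a unit for it gives zero, and left multiplication adds an unmarked argument.
\end{definition}

For $w\otimes m\in\sA(N)$ and a new marked letter $y$, we put $(w\otimes m)\cdot y=wy\otimes(y\,m)$.

\begin{lemma}\label{lem:marked}
If $N$ has zero differential, then multiplication by $y$ is a quasi-isomorphism $\sA(N)\to\sA(N^\bullet)$.
\end{lemma}
\begin{proof}
The map commutes with $d_\mu$ because the mark is a derivation. Filter both complexes by the number of letters in unmarked words. On the associated graded of $\sA(N)$ the differential is zero. On the associated graded of $\sA(N^\bullet)$ it acts only on the word containing the marked letter $y$.

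The multilinear Lie words in $y$ and $k$ other letters have a basis consisting of the words $[x_1,[x_2,\dots,[x_k,y]\dots]]$ for all orderings of these letters. So we must compute the cohomology of the complex of operations $m(x_1,\dots,x_k,y)\in N$, $k\geq0$, where the letters of the other words are suppressed. Up to sign its differential is
\begin{align*}
(\partial m)(x_1,\dots,x_{k+1},y)={}&x_1\,m(x_2,\dots,x_{k+1},y)+\sum_{i=1}^k(-1)^im(\dots,x_ix_{i+1},\dots,y)\\
&+(-1)^{k+1}m(x_1,\dots,x_k,x_{k+1}y).
\end{align*}
Define $(hm)(x_1,\dots,x_{k-1},y)=(-1)^km(x_1,\dots,x_{k-1},y,1)$ for $k\geq1$. Then $h\partial+\partial h=\mathrm{id}$ for $k\geq1$, while for $k=0$ we get $(h\partial m)(y)=m(y)-y\,m(1)$. Hence the cohomology consists of the operations $y\,m'$, where $m'$ depends only on the letters of the other words. This is the image of multiplication by $y$. That map is injective, as one sees by putting $y=1$.
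\end{proof}

Let $\theta=x_1\otimes\Delta\in\sA(\BV)$. It has degree $1$. The operator $\Delta$ is a derivation of $\beta$, and its failure to be a derivation of $\mu$ is $\beta$. Therefore
\[
L:=d\theta=\pm\tfrac12[x_1,x_2]\otimes\beta\ \in\ \sA(\Ger).
\]

\begin{proposition}\label{prop:theta}
The inclusion of dg algebras $\sA(\Ger)\oplus\theta\,\sA(\Ger)\hookrightarrow\sA(\BV)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
An element of $\sC(\BV)$ of arity $n$ and weight $r$ has degree $n-2-r$. So the complexes are finite-dimensional in each degree and weight, and all filtrations converge.

Filter first by the number of words, which leaves the differential $d_\mu$. Then filter by the number $j$ of operators $\Delta$ in \eqref{eq:BV}. On the associated graded of $\BV$ the operator $\Delta$ is an odd derivation of the product. Define $N_0=\Ger$, with $N_0(0)=\K$, and $N_j=(N_{j-1})^\bullet$. Then as $\Com$-bimodules
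\[
gr_j\,\BV\cong(N_j\otimes\mathrm{sgn}_j)_{\bS_j}[j],
\]
where $\bS_j$ permutes the marks.

By Lemma \ref{lem:marked} and induction, multiplication by $y_1\cdots y_j$ is a quasi-isomorphism $\sA(N_0)\to\sA(N_j)$. The letters $y_i$ are even, so $\bS_j$ acts trivially on the cohomology of $\sA(N_j)$. Hence $\sA(gr_j\BV)$ is acyclic for $j\geq2$. For $j=1$ the lemma says that multiplication by $\theta$ is a quasi-isomorphism onto this graded piece. For $j=0$ the inclusion is the identity.
\end{proof}

\begin{corollary}\label{cor:CBV}
We have $H(\sC(\BV))\cong\Sym^+(V[-3])[3]$. In particular:
\begin{enumerate}
\item $H(\sC(\BV))$ lives in non-negative degrees and non-negative weights;
\item the map $H^0(\sC(\Ger))\to H^0(\sC(\BV))$ is an isomorphism;
\item $H^1(\sC(\BV))\cong H^1(\GC_2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The cocycle $L$ has arity $2$ and weight $1$. It is not exact in $\sA(\Ger)$, since $\Ger(1)$ has no element of weight $1$. By Theorems \ref{thm:W1} and \ref{thm:W2}, the space $H^2(\sA(\Ger))$ is spanned by the even generator $\ell_1$. So $[L]$ is a non-zero multiple of $\ell_1$, and multiplication by it is injective. Proposition \ref{prop:theta} now gives
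\[
H(\sA(\BV))=H(\sA(\Ger))/(\ell_1)=\Sym(V[-3]).
\]

The space $V[-3]$ lives in degrees at least $3$. This proves (2), (3) and the statement about degrees. The weight of a product is the sum of the weights of its two factors minus one. Graph classes have weight at least $1$. The only generator of weight $0$ is odd, so it occurs at most once in a monomial. Hence all weights are non-negative.
\end{proof}

\section{Further reductions and proofs of the Main theorems}

\subsection{The extended derivation complexes}
\begin{proposition}\label{prop:DBV}
The filtration of $\sD(\BV)$ by powers of $u$ gives a convergent spectral sequence with $E_1=H(\sC(\BV))[[u]]$. Moreover $H^i(\sD(\BV))=0$ for $i<0$, and the map
\[
H^i(\sD(\BV))\to H^i(\sC(\BV))
\]
is bijective for $i=0$ and injective for $i=1$.
\end{proposition}
\begin{proof}
The filtration is complete, and by Corollary \ref{cor:CBV} its $a$-th graded piece has no cohomology in degrees below $2a$. Hence $u^a\sD(\BV)$ has no cohomology in degrees below $2a$. This gives the convergence and, for $a=0$, the vanishing statement. The last claim follows from the case $a=1$ and \eqref{ses3}.
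\end{proof}

\begin{proposition}\label{prop:DH}
The maps $\sD(\BV)\leftarrow\sD(\BV_\infty)\rightarrow\sD(\cH)$ are quasi-isomorphisms.
\end{proposition}
\begin{proof}
The left map is induced by a quasi-isomorphism of operads. By Proposition \ref{prop:special}, the composition $\sD(\BV_\infty)\to\sD(\BV)\to\sD(\cB)$ is then a quasi-isomorphism too. It factors through $\sD(\cB_\infty)$. By Proposition \ref{prop:zigzag} it follows that $\sD(\BV_\infty)\to\sD(\cB_\infty)$ is a quasi-isomorphism, and so is the further map to $\sD(\cH)$.
\end{proof}

\subsection{Cohomology results}
\begin{proof}[Proof of Main Theorem III]
The spectral sequence is given by Corollary \ref{cor:CBV} and Proposition \ref{prop:DBV}. By Proposition \ref{prop:DH} we have $H(\sD(\cH))\cong H(\sD(\BV))$, compatibly with weights. It remains to see that the map $H(\sD(\cH))\to\K[[u]][1]$ from \eqref{ses4} is zero.

For a homogeneous element put $\epsilon=\text{degree}+2\cdot\text{weight}$. The variable $u$ has degree $2$ and weight $-1$, so multiplication by $u$ does not change $\epsilon$. By Corollary \ref{cor:CBV}(1) we have $\epsilon\geq0$ on $E_1$, and hence on $H(\sD(\cH))$. On $\K[[u]][1]$ we have $\epsilon=-1$. So the map vanishes, and \eqref{ses4} yields
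\begin{equation}\label{eq:split}
0\to\K[[u]]\to H(\Der(\cH))\to H(\sD(\BV))\to0.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Main Theorem I]
The statements about negative degrees and about $H^1$ follow from \eqref{eq:split}, Proposition \ref{prop:DBV} and Corollary \ref{cor:CBV}(3). For the first statement we construct two isomorphisms of Lie algebras
\[
H^0(\Der(\cH))\xleftarrow{\ \rho\ }H^0(\Der(\BV_\infty))\xrightarrow{\ \sigma\ }H^0(\Der(\Ger_\infty)),
\]
both of which preserve weights and the rescaling class. Theorem \ref{thm:W2}(2) then finishes the proof.

A derivation of $\BV_\infty$ of degree at most $0$ sends each $\Delta_k$ to a unary operation of negative degree. Such an operation lies in the ideal generated by the $\Delta_i$. So the derivation descends to $\cH$, and this defines the Lie algebra morphism $\rho$.

Let $\cP$ be $\BV_\infty$ or $\cH$. Then $H^0(\cP(1))=\K$, $H^1(\cP(1))=0$ and $H^{-1}(\sD(\cP))=0$. Hence \eqref{ses2} gives an exact sequence
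\begin{equation}\label{eq:H0}
0\to\K\to H^0(\Der(\BV_\infty,\cP))\to H^0(\sD(\cP))\to0.
\end{equation}
By Proposition \ref{prop:DH} the middle terms for the two choices of $\cP$ are isomorphic. The quotient of $\Der(\BV_\infty,\cH)$ by $\Der(\cH)$ is $u\K[[u]][1]$, which lives in positive degrees. So these two complexes have the same $H^0$, and $\rho$ is bijective.

Now let $\cP$ be $\Ger_\infty$ or $\BV_\infty$. The space $H^{-1}(\sC(\cP))$ is spanned by $[L]$ in the first case and is zero in the second. As $L$ has weight $1$, its image in $H^0(\cP(1))$ is zero. So \eqref{ses1} gives
\[
0\to\K\to H^0(\Der(\Ger_\infty,\cP))\to H^0(\sC(\cP))\to0.
\]
Compare these two sequences with each other and with \eqref{eq:H0}. By Corollary \ref{cor:CBV}(2) and Proposition \ref{prop:DBV}, both maps in
\[
H^0(\Der(\BV_\infty))\longrightarrow H^0(\Der(\Ger_\infty,\BV_\infty))\longleftarrow H^0(\Der(\Ger_\infty))
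\]
are bijective. This defines the bijection $\sigma$.

To see that $\sigma$ preserves brackets, let $D$ be a cocycle of degree $0$ in $\Der(\BV_\infty)$. Its restriction to $\Ger_\infty$ equals $D_0+[d,h]$, where $D_0$ is a cocycle in $\Der(\Ger_\infty)$ and $h\in\Der(\Ger_\infty,\BV_\infty)$. Extend $h$ by zero on the remaining generators of $\BV_\infty$. Then $D-[d,h]$ preserves $\Ger_\infty$ and restricts to $D_0$. So every class has a representative which preserves $\Ger_\infty$. On such representatives $\sigma$ is given by restriction, which commutes with commutators.
\end{proof}

\begin{remark}
Main Theorem III can be tested in a case where a direct computation is possible. The classes with $\epsilon=0$ are the ordinary derivations of the graded operad $\Hy$. By \eqref{eq:split} and the spectral sequence, they form a space of dimension two in each degree $2k\geq0$. For $k=0$ this agrees with Lemma \ref{lem:torus}.

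For $k=1$, one derivation is $m_n\mapsto\kappa_1\cap m_n$. A second one is $m_n\mapsto(\delta-2\psi_0)\cap m_n$, where $\delta$ is the total boundary class and $\psi_0$ is the cotangent class at the output. Indeed, let $F$ be either side of \eqref{eq:keel}, and let $Z$ be the sum of the pairwise intersections of its components. Since $F^2=0$, the Leibniz rule applied to $m_n\mapsto\delta\cap m_n$ sends $F$ to $\delta F+2Z$. By the topological recursion relation, $m_n\mapsto\psi_0\cap m_n$ sends $F$ to $\psi_0F+Z$. The terms $Z$ cancel, so \eqref{eq:keel} is preserved.
\end{remark}

\subsection{Homotopy automorphisms}
\begin{proof}[Proof of Main Theorem II]
We follow Sullivan's argument for minimal algebras \cite[\S6]{S}. Since $\Hy_\infty$ is minimal, every automorphism in the homotopy category is represented by an automorphism of $\Hy_\infty$. The automorphisms of Lemma \ref{lem:torus} lift to the Koszul resolution by functoriality. Hence
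\[
\Aut(\Hy_\infty)=(\K^\times)^2\ltimes U,
\]
where $U$ consists of the automorphisms inducing the identity on cohomology.

The linear part of an element of $U$ is an automorphism of the Koszul dual cooperad which fixes its cogenerators. So it is the identity. Each $\Hy_\infty(n)$ is finite-dimensional, and therefore $U$ is pro-unipotent. Its Lie algebra consists of the cocycles of degree $0$ in $\Der(\Hy_\infty)$ which act by zero on $\Hy$.

We claim that $f\in U$ is homotopic to the identity if and only if $\log f$ is a coboundary. A homotopy is a $\K[\tau,d\tau]$-linear endomorphism $F$ of the dg operad $\Hy_\infty\otimes\K[\tau,d\tau]$, with values $\mathrm{id}$ and $f$ at $\tau=0$ and $\tau=1$. Its value at every $\tau$ lies in $U$, so $F$ is unipotent in each arity. Then $\log F$ is a cocycle with coefficients in $\K[\tau,d\tau]$, and its values $0$ and $\log f$ are cohomologous. Conversely, if $\log f=[d,h]$, then $\exp(\tau[d,h]+d\tau\,h)$ is a homotopy from the identity to $f$.

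Thus $U$ modulo homotopy is the pro-unipotent group whose Lie algebra is the kernel of the action of $H^0(\Der(\Hy_\infty))$ on $\Hy$. By Main Theorem I, the part of weight zero of this cohomology is spanned by the two grading derivations, which act faithfully. The part of non-zero weight is $\grt_1$. It acts by zero, since in $\Hy$ the weight is determined by the degree. So $U$ modulo homotopy is $GRT_1$.

Finally, the factor $s$ of Lemma \ref{lem:torus} multiplies all operations of arity $n$ by $s^{n-1}$, so it is central. The factor $t$ acts on $\grt_1$ through the weight grading. The group is therefore $\K^\times\times(\K^\times\ltimes GRT_1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set of formality isomorphisms is non-empty by \cite{GNPR}. Two of its elements differ by a unique homotopy automorphism of $\Hy$ inducing the identity on cohomology. This proves the first statement.

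Cobar duality is a contravariant equivalence on the homotopy category of operads with finite-dimensional components and with $\K$ in arity one \cite{GK}. It exchanges $\Hy$ and the gravity operad up to suspension \cite{G2}. Hence their homotopy automorphism groups are anti-isomorphic, and so isomorphic.
\end{proof}

\begin{thebibliography}{GNPR}
\bibitem[BHR]{BHR} P.~Boavida de Brito, G.~Horel and M.~Robertson, \textit{Operads of genus zero curves and the Grothendieck--Teichm\"uller group}, Geom. Topol. \textbf{23} (2019), 299--346.
\bibitem[DSVV]{DSVV} V.~Dotsenko, S.~Shadrin, A.~Vaintrob and B.~Vallette, \textit{Deformation theory of cohomological field theories}, J. Reine Angew. Math. \textbf{809} (2024), 91--157.
\bibitem[Dr]{Dr} V.~Drinfeld, \textit{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$}, Leningrad Math. J. \textbf{2} (1991), 829--860.
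\bibitem[DC]{DC} G.~Drummond-Cole, \textit{Homotopically trivializing the circle in the framed little disks}, J. Topol. \textbf{7} (2014), 641--676.
\bibitem[DV]{DV} G.~Drummond-Cole and B.~Vallette, \textit{The minimal model for the Batalin--Vilkovisky operad}, Selecta Math. \textbf{19} (2013), 1--47.
\bibitem[Fre]{Fre} B.~Fresse, \textit{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. \textbf{217}, Amer. Math. Soc. (2017).
\bibitem[Fro]{Fro} O.~Frost, \textit{Graph complexes and deformation theories of the (wheeled) properads of quasi- and pseudo-Lie bialgebras}, arXiv preprint (2024).
\bibitem[GTV]{GTV} I.~G\'alvez-Carrillo, A.~Tonks and B.~Vallette, \textit{Homotopy Batalin--Vilkovisky algebras}, J. Noncommut. Geom. \textbf{6} (2012), 539--602.
\bibitem[G1]{G1} E.~Getzler, \textit{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Commun. Math. Phys. \textbf{159} (1994), 265--285.
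\bibitem[G2]{G2} E.~Getzler, \textit{Operads and moduli spaces of genus $0$ Riemann surfaces}, in: The moduli space of curves, Progr. Math. \textbf{129}, Birkh\"auser (1995), 199--230.
\bibitem[GK]{GK} V.~Ginzburg and M.~Kapranov, \textit{Koszul duality for operads}, Duke Math. J. \textbf{76} (1994), 203--272.
\bibitem[GNPR]{GNPR} F.~Guill\'en Santos, V.~Navarro, P.~Pascual and A.~Roig, \textit{Moduli spaces and formal operads}, Duke Math. J. \textbf{129} (2005), 291--335.
\bibitem[Hi]{Hi} V.~Hinich, \textit{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997), 3291--3323.
\bibitem[Ho]{Ho} G.~Horel, \textit{Profinite completion of operads and the Grothendieck--Teichm\"uller group}, Adv. Math. \textbf{321} (2017), 326--390.
\bibitem[KMS]{KMS} A.~Khoroshkin, N.~Markarian and S.~Shadrin, \textit{Hypercommutative operad as a homotopy quotient of BV}, Commun. Math. Phys. \textbf{322} (2013), 697--729.
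\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \textit{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Commun. Math. Phys. \textbf{164} (1994), 525--562.
\bibitem[L]{L} J.-L.~Loday, \textit{Cyclic homology}, Grundlehren Math. Wiss. \textbf{301}, second edition, Springer (1998).
\bibitem[MW1]{MW1} S.~Merkulov and T.~Willwacher, \textit{Grothendieck--Teichm\"uller and Batalin--Vilkovisky}, Lett. Math. Phys. \textbf{104} (2014), 625--634.
\bibitem[MW2]{MW2} S.~Merkulov and T.~Willwacher, \textit{Deformation theory of Lie bialgebra properads}, in: Geometry and physics, Vol.~I, Oxford Univ. Press (2018), 219--247.
\bibitem[S]{S} D.~Sullivan, \textit{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.
\bibitem[T]{T} D.~Tamarkin, \textit{Action of the Grothendieck--Teichm\"uller group on the operad of Gerstenhaber algebras}, preprint arXiv:math/0202039 (2002).
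\bibitem[W]{W} T.~Willwacher, \textit{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015), 671--760.
\end{thebibliography}

\end{document}
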